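# Stochastic resonance between noise-sustained patterns in the continuum limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the model with field-dependent diffusivity and multiplicative noise in which von Haeften *et al.* predicted stochastic resonance between noise-sustained patterns. Its signal-to-noise ratio is derived in the continuum limit, assuming neither a two-state reduction nor a Kramers formula. The noise-induced part of the nonequilibrium potential turns out to have the sign opposite to the one used before. A noise-sustained pattern nevertheless exists. The resonance has the line shape $p^\theta(1-p)^{1-\theta}$, where $p$ is the occupation of the pattern and $\theta$ is a ratio of two values of the noiseless potential. Its maximum approaches the symmetric point when $\theta<1$, which always holds for a pattern created by the noise, and lies elsewhere when $\theta>1$. For the unfiltered field this maximum is only local: it is a narrow peak at the bottom of an exponentially deep valley.

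## I. INTRODUCTION

Noise can create order in a nonlinear medium. It can sustain spatial structures and drive phase transitions [1,2], and it can improve the response to a weak periodic signal. The last effect, *stochastic resonance* (SR), is usually measured by the signal-to-noise ratio (SNR) [3]. The standard calculation replaces the system by two states joined by Kramers rates [4]. Linear response theory adds the motion inside the wells, and has been worked out for systems with few degrees of freedom [5].

In extended systems the two states are patterns, and the rates are read from a *nonequilibrium potential* [6,7]. Von Haeften, Izús, Mangioni, Sánchez and Wio [8] applied this scheme to a medium in which a single multiplicative noise both shapes the patterns and makes the field jump between them. They computed the profiles numerically and found the largest SNR at the symmetric point, where both attractors have the same potential. A later review refined this rule, for a related model, to equality of the two rates [7].

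On the mathematical side, the Eyring–Kramers law is known for one-dimensional fields with additive noise [9], most recently for general gradient systems with a constant mobility operator [10]. Periodically driven transitions of such fields are studied in Ref. [11]. These results do not cover the model of Ref. [8]. Its mobility depends on the field, and its continuum and weak-noise limits are tied together, so that a lattice correction enters the barriers. An analogous survival of a counterterm occurs in the large deviations of Ref. [12].

Here we solve the model in that limit. We correct its nonequilibrium potential, count its patterns exactly, and prove a Kramers law with its prefactor. We then obtain the SNR of the field itself. This shows where the two-state formula holds, and gives the position, height and shape of the resonance.

Section II contains the model, its potential and its patterns. Section III treats the resonance, and Sec. IV summarizes the conclusions. The lattice estimates are proved in the Appendix.

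## II. THE MODEL

### A. Nonequilibrium potential

The field obeys the Stratonovich equation [8]

$$\partial_t\phi=\partial_x(D\,\partial_x\phi)+F+D^{-1/2}\xi,\qquad F=b\phi^2-\phi^3,\qquad D=\frac{D_0}{1+h\phi^2},\tag{1}$$

with $b,h,D_0>0$, $\phi(\pm L/2)=0$ and $\langle\xi(x,t)\xi(x',t')\rangle=2\epsilon^2\delta(x-x')\delta(t-t')$. In terms of the Kirchhoff variable

$$v=\int_0^\phi D\,d\phi'=\frac{D_0}{\sqrt h}\arctan(\sqrt h\,\phi),\qquad |v|<v_*=\frac{\pi D_0}{2\sqrt h},$$

the diffusion term is $\partial_x^2v$.

We define Eq. (1) on $N$ interior sites with spacing $a=L/(N+1)$, replacing $\partial_x^2$ by the three-point Laplacian $\Delta_a$. The noise at each site then has correlation $4\lambda\,\delta(t-t')$, where

$$\lambda=\epsilon^2/2a$$

is the control parameter of Ref. [8]. The cubic damping prevents explosion. Continuum profiles and Kramers rates both refer to the limit $a\to0$ at fixed $\lambda$, in which $\beta\equiv\epsilon^{-2}\to\infty$. This is the limit we take.

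We write $(w,w')$ for $\int ww'\,dx$ or its lattice sum, and $\nabla_i=a^{-1}\partial/\partial v_i$. A subscript $N$ marks the lattice version of a functional. Let

$$V=\int dx\Big[\tfrac12(\partial_xv)^2-\int_0^\phi DF\,d\phi'\Big],\qquad G=\int g\,dx,\qquad g=\ln(1+h\phi^2).$$

Since $\partial_\phi=D\,\partial_v$, the generator of the process is

$$\mathcal L=\sum_i\Big[(\Delta_av+F)_iD_i\,\partial_i+2\lambda\sqrt{D_i}\,\partial_i\sqrt{D_i}\,\partial_i\Big]=\frac{2\lambda}{\rho}\sum_i\partial_i\,\rho D_i\,\partial_i .$$

Here $\partial_i=\partial/\partial v_i$ and $\rho\propto e^{-\beta V_N}\prod_iD_i^{-1/2}$. Because $\beta\lambda a=1/2$, the stationary law is exactly

$$\rho\,dv\propto e^{-\beta W_N}\prod_idv_i,\qquad W=V-\lambda G=\int dx\Big[\tfrac12(\partial_xv)^2-P(v)\Big].\tag{2}$$

The local term is given by

$$P(v)=\int_0^vf\,dv',\qquad f=F+\kappa\phi,\qquad \kappa=2h\lambda/D_0 .\tag{3}$$

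Averages $\langle\cdot\rangle$ and norms $\|\cdot\|$ refer to $\rho$. The operator $A=-\mathcal L$ is self-adjoint, with quadratic form

$$\mathcal E(q)=\epsilon^2\langle(\nabla q,D\nabla q)\rangle .$$

Reference [8] uses $V_{\rm eff}=V+\lambda G$, and hence the reaction term $F-\kappa\phi$. That functional correctly gives the density with respect to $\prod d\phi_i$. But the Jacobian $\prod D_i\propto e^{-2\beta\lambda G_N}$ is of the same exponential order as the density, so the maxima of a density need not carry the probability. In the variable $v$ the gradient term defines a Brownian bridge, and the Appendix shows that the probability concentrates at the minima of $W$.

Thus $W$ is the nonequilibrium potential. As a check, the usual Stratonovich drift [1] of Eq. (1) is $\lambda\,\partial_\phi(1/D)=+\kappa\phi$, in agreement with Eq. (3).

The difference matters. Take the values $D_0=1$, $h=1/2$, $b=2$, $\lambda=0.8$ of Ref. [8]. For $\phi>0$ we have

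$$\phi/v\le(1+h\phi^2/3)/D_0 .\tag{4}$$

The function $F-\kappa\phi$ is at most $0.2\,\phi$ and is negative for $\phi>1.45$, so it is at most $0.28\,v$. A positive extremal of $V_{\rm eff}$ therefore requires $\pi^2/L^2\le0.28$. In that case $f'(0)=0.8>\pi^2/L^2$, and $\phi=0$ is not even a local minimum of $W$. The patterns must be determined anew.

### B. Stationary patterns

From now on we assume

$$hb^2\le6,\qquad L^2\ge\pi^2hD_0/3 .\tag{5}$$

For the values of $D_0,h,b$ quoted above, this allows every $L\ge1.3$. The homogeneous state loses stability at

$$\lambda_*=\frac{\pi^2D_0^2}{2hL^2},$$

and $h\kappa\le3$ for $\lambda\le\lambda_*$.

The stationary profiles solve $\partial_x^2v+f(v)=0$. A subscript $j$ denotes evaluation on the profile $v_j$. We write $H_j=-\partial_x^2-f'(v_j)$ for the Hessian of $W$, and $d_j=\det H_j/\det(-\partial_x^2)$.

**Theorem 1.** *There is $\lambda_f\in[0,\lambda_*)$ such that $v_0\equiv0$ is the only profile for $\lambda<\lambda_f$. In the window $I=(\lambda_f,\lambda_*)$ there are exactly three profiles, all nondegenerate: the minima $v_0$ and $v_s>0$, and a saddle $v_u>0$ with one unstable direction. On $I$:*

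*(i) $V_u>0$, $V_s-V_u$ is strictly increasing, and $W_s$ is strictly decreasing.*

*(ii) If the noiseless equation has no pattern, then $V_s>V_u$ throughout $I$, and $W_s$ vanishes at a single point $\lambda_c\in I$.*

We call the pattern *noise-sustained* in case (ii).

*Proof.* **Sign.** For $\phi<0$, Eq. (4) applied to $|\phi|$ and $h\kappa\le3$ give $f(v)/v\le\kappa/D_0<\pi^2/L^2$. Multiplying the profile equation by the negative part of $v$ and using Poincaré's inequality shows that this part vanishes.

A nonzero profile is therefore positive and even. Its maximum $m$ lies below the positive zero $v_+$ of $f$. It has the first integral $\frac12(\partial_xv)^2+P(v)=E=P(m)$, and it exists exactly when $2T=L$, where

$$T=\int_0^m\frac{dv}{\sqrt{2[E-P(v)]}} .$$

**Number.** We use the time-map method [13]. One finds

$$\tfrac12D_0\,\partial_\phi f'(v)=(b-3\phi)+h\kappa\phi+3h\phi^2(b-2\phi).$$

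This is positive for $0\le\phi\le b/3$. Beyond $b/3$ its derivative, $h\kappa-3+6h\phi(b-3\phi)$, is negative. So $f$ is first convex and then concave.

Put $\Gamma=2P-vf$, so that $\Gamma''=-vf''$. Then $\Gamma'$ is negative up to some $m_1<v_+$, and positive and increasing afterwards. With the notation $[q]=q(m)-q(ms)$, differentiation gives

$$T_m=2^{-3/2}\int_0^1\frac{[\Gamma]}{[P]^{3/2}}\,ds,\qquad mT_{mm}+3T_m=2^{-3/2}\int_0^1\Big(\frac{[v\Gamma']}{[P]^{3/2}}+\frac{3[\Gamma]^2}{2[P]^{5/2}}\Big)ds .$$

The first integral is negative for $m\le m_1$, and the second is positive for $m>m_1$. Also $T\to\infty$ as $m\to v_+$. Hence $T$ has exactly one critical point, a minimum.

This minimum decreases with $\lambda$. Moreover $2T(0^+)=\pi\sqrt{D_0/\kappa}$, which exceeds $L$ for $\lambda<\lambda_*$ and equals $L$ at $\lambda_*$. Let $\lambda_f$ be the infimum of the $\lambda\ge0$ for which $2\min T<L$. Then $\lambda_f<\lambda_*$, and on $I$ the equation $2T=L$ has exactly two roots $E_u<E_s$. The slope $T_E$ is negative at the first and positive at the second.

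**Stability.** Let $H_jy=0$, with $y=0$ and $\partial_xy=1$ at $x=-L/2$. This is the derivative of the profile with respect to its initial slope, so $y(L/2)=4ET_E$. The Gel'fand–Yaglom formula $d_j=y(L/2)/L$ [14] gives

$$d_{s,u}=\frac{4ET_E}{L}\Big|_{E=E_{s,u}},\qquad d_0=\frac{\sin kL}{kL},\qquad k^2=\frac{\kappa}{D_0}.\tag{6}$$

The function $\partial_xv_j$ solves the same linear equation and has one zero. By Sturm's theorems, $H_j$ has at most one negative eigenvalue, and has one exactly when $d_j<0$.

For $j=s,u$, the identity $W_j=2\int_0^m\sqrt{2(E-P)}\,dv-LE$ gives

$$W_j=\int_0^{E_j}(2T-L)\,dE .\tag{7}$$

Thus the barriers $B_0=W_u$ and $B_s=W_u-W_s$ are positive, and $V_u=W_u+\lambda G_u>0$.

**Dependence on $\lambda$.** Let a dot denote $d/d\lambda$. Stationarity gives $\dot W_j=-G_j$, so $W_s$ decreases and $\dot V_j=\lambda\dot G_j$. Since $H_s\dot v_s=g'(v_s)$, we have $\dot G_s=(g',H_s^{-1}g')>0$. To finish (i) it suffices to show that $\dot G_u<0$.

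We first prove that $g/f$ increases on $(0,v_+)$. Put $r=h\phi^2$. The bound $\ln(1+r)<r(2+r)/(2+2r)$ gives

$$\frac{d\ln g}{d\ln\phi}>2-\frac{2r}{2+r},\qquad\text{while}\qquad\frac{d\ln f}{d\ln\phi}=2-\frac{\kappa+\phi^2}{\kappa+b\phi-\phi^2}.$$

It is therefore enough that $(r-2)h\kappa\le r(2+3r-2hb\phi)$. By Eq. (5), the last bracket is at least $(\sqrt{3r}-\sqrt2)^2$, which settles $r\le2$. For $r>2$, this square is at least $r-1$, and $r(r-1)>3(r-2)$.

Taking $P$ as the integration variable in $T$, we now obtain

$$\partial_\lambda T\big|_E=-\int_0^E\frac{(g/f)'}{f}\,\frac{dP}{\sqrt{2(E-P)}}<0 .$$

Hence $\dot E_u<0$. Differentiating the first integral gives

$$(\partial_xv_u)^2\,\partial_x\big(\dot v_u/\partial_xv_u\big)=\dot E_u-g<0\qquad(-L/2<x<0).$$

Since $\dot v_u(-L/2)=0$, it follows that $\dot v_u<0$ in the interior. Therefore $\dot G_u<0$.

In case (ii) the roots $E_u$ and $E_s$ merge at $\lambda_f>0$. There $V_s=V_u$ and $W_s=W_u>0$. As $\lambda\to\lambda_*$ we have $E_u\to0$, and Eq. (7) gives $W_s<0$. Both claims now follow from (i). ∎

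For $D_0=1$, $h=1/2$, $b=2$, Eq. (4) gives $F/v<1.2$ for all $\phi>0$. The pattern is thus noise-sustained for every $1.3\le L\le2.8$.

## III. STOCHASTIC RESONANCE BETWEEN THE PATTERNS

All asymptotic statements below are uniform for $\lambda$ in compact subsets of $I$. The symbol $\sim$ means that the ratio tends to one as $a\to0$. The letters $c,C$ denote positive constants independent of $a$.

### A. Transition rates

Let $\nu>0$ be the growth rate at the saddle, defined by $H_u\psi=-\nu\psi/D(\phi_u)$ with $\psi>0$. For $j=0,s$ put

$$\mu_j=\frac{\nu}{2\pi}\sqrt{\frac{d_j}{|d_u|}}\;e^{-\beta B_j},\qquad p_s=1-p_0=\frac{\mu_0}{\mu_0+\mu_s}.\tag{8}$$

The Appendix constructs a dividing surface through the saddle. Let $\Omega$ be the side that contains $v_s$, and let $\zeta_\Omega$ be the indicator $1_\Omega$ centered and normalized to unit variance.

**Theorem 2.**

*(i) The probabilities of $\Omega$ and of its complement are $\sim p_s$ and $\sim p_0$. Conditioned on either set, $(v-v_j)/\epsilon$ converges, with all moments, to the centered Gaussian field with covariance $H_j^{-1}$.*

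*(ii) The spectrum of $A$ in $[0,c)$ consists of two simple eigenvalues, $0$ and $\gamma\sim\mu_0+\mu_s$.*

*(iii) The normalized eigenfunction $\zeta$ of $\gamma$, with a suitable sign, satisfies $\|\zeta-\zeta_\Omega\|=O(\sqrt\gamma)$.*

The proof is in the Appendix.

### B. Signal-to-noise ratio

As in Ref. [8], we add $\Delta b\sin\omega t$ to $b$ and work to lowest order in $\Delta b$. The signal adds $-X\Delta b\sin\omega t$ to $W_N$, where

$$X=a\sum_i\int_0^{\phi_i}D\,\phi'^2\,d\phi' .$$

For an output $Y$, the susceptibility and the noise spectrum are [15]

$$\chi(\omega)=\beta\Big\langle X\frac{A}{A+i\omega}Y\Big\rangle,\qquad S(\omega)=2\Big\langle Y\frac{A}{A^2+\omega^2}Y\Big\rangle,$$

with mean values subtracted. The SNR per unit $\Delta b^2$ is $\pi|\chi|^2/2S$.

We consider two outputs. The first is the switching signal $1_\Omega$, whose SNR we call $R^{\rm sw}$. The second is the integrated field $Y=a\sum_i\phi_i$, whose SNR we call $R$. Let $\Phi$ and $Y_s$ be the continuum values of $X$ and $Y$ on $v_s$. The two-state expression [4,6] is

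$$R_2=\frac{\pi\Phi^2}{4\epsilon^4}\,\frac{\mu_0\mu_s}{\mu_0+\mu_s}.\tag{9}$$

The motion inside the wells enters through

$$\chi_s=\big(\phi_s^2,\,H_s^{-1}D(\phi_s)^{-1}\big),\qquad \chi_0=D_0^{-3}\iint H_0^{-1}(x,x)\,H_0^{-1}(x,x')\,dx\,dx' .$$

Both are positive, because the Green functions are. Let $B_<$ and $B_>$ be the smaller and the larger of the two barriers.

**Theorem 3.**

*(i) Throughout $I$, $R^{\rm sw}(0)\sim R_2$.*

*(ii) If $\gamma=o(p_0p_s)$ and $\epsilon^2\omega^2=o(\gamma p_0p_s)$, then*

$$R(\omega)\sim R_2\Big[(1+\eta)^2+\frac{\eta^2\omega^2}{\gamma^2}\Big],\qquad \eta=\frac1{\Phi Y_s}\Big(\frac{\epsilon^2\chi_s}{p_0}+\frac{\epsilon^4\chi_0}{p_s}\Big).\tag{10}$$

*The first condition holds wherever $B_><2B_<$.*

*(iii) Throughout $I$,*

$$\epsilon^2\ln R(0)\to-\max(2B_<-B_>,\,0).\tag{11}$$

*Proof.* For the switching signal, Theorem 2 gives $\chi(0)=\beta\,{\rm Cov}(X,1_\Omega)\sim\beta p_0p_s\Phi$ and $S(0)\sim2p_0p_s/\gamma$. This proves (i).

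For the field, Theorem 2 gives

$$\langle X\zeta\rangle=\sqrt{p_0p_s}\,[\Phi+o(1)]+O(\sqrt\gamma),\qquad\langle Y\zeta\rangle=\sqrt{p_0p_s}\,[Y_s+o(1)]+O(\sqrt\gamma).\tag{12}$$

Let $\Pi$ project on the span of $1$ and $\zeta$, and write $X_\perp=X-\Pi X$, $Y_\perp=Y-\Pi Y$. By Theorem 2(iii), $\Pi$ differs by $O(\sqrt\gamma)$ in norm from the conditional expectation given $1_\Omega$. Up to exponentially small errors, the covariances of $X_\perp$ and $Y_\perp$ are therefore the averaged covariances inside the wells. In particular $\|X_\perp\|,\|Y_\perp\|=O(\epsilon)$.

At $v_s$, the linear parts of $X$ and $Y$ have covariance $\epsilon^2\chi_s$. At $v_0$, the leading terms are $X=\int v^3dx/3D_0^2$ and $Y=\int v\,dx/D_0$, and Wick's rule gives $\epsilon^4\chi_0$. Thus

$$\langle X_\perp Y_\perp\rangle\sim\epsilon^2p_s\chi_s+\epsilon^4p_0\chi_0=\eta\,p_0p_s\Phi Y_s .$$

Since $A\ge c$ on the range of $1-\Pi$,

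$$\frac\chi\beta=\frac{\gamma\langle X\zeta\rangle\langle Y\zeta\rangle}{\gamma+i\omega}+\langle X_\perp Y_\perp\rangle+O(\epsilon^2\omega),\qquad S=\frac{2\gamma\langle Y\zeta\rangle^2}{\gamma^2+\omega^2}+O(\epsilon^2).\tag{13}$$

Under the conditions of (ii), the $O$ terms in Eqs. (12) and (13) are negligible. The two remaining terms of $\chi$ cannot cancel, since their phases differ by at most $\pi/2$. Substitution gives Eq. (10). The first condition holds where stated because $\gamma/p_0p_s$ is of order $e^{-\beta(2B_<-B_>)}$.

For (iii), splitting the covariance between and within the wells gives $c\epsilon^2\le\chi(0)\le C\beta$. So only $S(0)$ matters on the exponential scale. By Eqs. (12) and (13), $S(0)\le C(1+p_0p_s/\gamma)$. They also give $S(0)\ge c\,p_0p_s/\gamma$ when this ratio is large. Finally, the Cauchy–Schwarz inequality gives $S(0)\ge2({\rm Var}\,Y)^2/\mathcal E(Y)\ge c\epsilon^2$, because $\mathcal E(Y)=\epsilon^2\langle a\sum_i1/D_i\rangle=O(\epsilon^2)$. Equation (11) follows. ∎

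### C. Position and shape of the resonance

The exponents in Eq. (8) are $B_j/2a\lambda$. From $\dot W_j=-G_j$ we obtain

$$\frac{d}{d\lambda}\frac{B_j}{\lambda}=-\frac{V_u-V_j}{\lambda^2}.\tag{14}$$

The barriers are set by $W$, but their response to the noise is set by the noiseless potential $V$. Define

$$\lambda_c=\inf\{\lambda\in I:W_s<0\},\qquad\lambda_e=\inf\{\lambda\in I:V_s>V_u\},$$

with $\lambda_e=\lambda_*$ if the second set is empty.

**Theorem 4.**

*(i) The limit of $a\ln R^{\rm sw}(0)$ increases strictly with $\lambda$ up to $\max(\lambda_c,\lambda_e)$, and decreases strictly beyond it.*

*(ii) Suppose $\lambda_c\in I$. Evaluate all profile quantities at $\lambda_c$, and put*

$$\theta=\frac{V_u}{V_s},\qquad\epsilon_c^2=2a\lambda_c,\qquad\lambda=\lambda_c+\frac{2a\lambda_c^2}{V_s}\,\delta .$$

*For bounded $\delta$ and $\omega=o(\gamma/\epsilon^2)$,*

$$R(\omega)\sim\frac{\nu\Phi^2}{8\epsilon_c^4}\sqrt{\frac{d_s^{\theta}d_0^{1-\theta}}{|d_u|}}\;e^{-B_0/\epsilon_c^2}\;p_s^{\theta}\,p_0^{1-\theta},\qquad\frac{p_s}{p_0}\sim\sqrt{\frac{d_0}{d_s}}\;e^{\delta}.\tag{15}$$

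*This profile has a maximum if and only if $\theta<1$. The maximum is at $p_s=\theta$, that is, at*

$$\lambda_{\max}=\lambda_c+\frac{2a\lambda_c^2}{V_s}\ln\Big(\frac{\theta}{1-\theta}\sqrt{\frac{d_s}{d_0}}\Big)+o(a).\tag{16}$$

*(iii) A noise-sustained pattern always has $\theta<1$. The limit of $a\ln R^{\rm sw}(0)$ is then largest at $\lambda_c$, whereas the limit of $a\ln R(0)$ is smallest there.*

*Proof.* By Theorem 3(i), $2a\ln R^{\rm sw}(0)\to-B_>/\lambda$. Here $B_>=B_0$ below $\lambda_c$ and $B_>=B_s$ above it. By Eq. (14) and Theorem 1(i), $B_0/\lambda$ always decreases, while $B_s/\lambda$ decreases up to $\lambda_e$ and then increases. This proves (i).

For (ii), note that $V_s=\lambda_cG_s>0$ at $\lambda_c$, so $\theta>0$. Equation (14) gives

$$\beta B_0=B_0(\lambda_c)/\epsilon_c^2-\theta\delta+O(a\delta^2),\qquad\beta B_s=B_0(\lambda_c)/\epsilon_c^2+(1-\theta)\delta+O(a\delta^2).$$

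Hence $\mu_s^\theta\mu_0^{1-\theta}$ does not depend on $\delta$ to leading order. On the other hand,

$$\frac{\mu_0\mu_s}{\mu_0+\mu_s}=p_s\mu_s=p_0\mu_0=(p_s\mu_s)^\theta(p_0\mu_0)^{1-\theta}.$$

So $R_2$ is asymptotic to the right side of Eq. (15) whenever $\delta=o(a^{-1/2})$. For bounded $\delta$ we have $\eta=O(\epsilon^2)$, and Eq. (10) gives $R\sim R_2$. Maximizing over $p_s$ gives Eq. (16). For $\theta\ge1$ the profile is strictly increasing.

For (iii), Theorem 1(ii) gives $V_s>V_u$ on $I$. So $\theta<1$, $B_0/\lambda$ decreases and $B_s/\lambda$ increases. The quantity $(2B_<-B_>)/\lambda$ therefore has a strict positive maximum at $\lambda_c$. Equation (11) completes the proof. ∎

Equation (10) also shows how the peak joins the valley when $\theta<1$ and $\omega=0$. To the right of the peak, $R\propto\eta^{-(1-\theta)}(1+\eta)^2$. To the left, $R\propto\eta^{-\theta}(1+\eta)^2$. Minimizing gives two dips:

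| Side | Value of $\eta$ | Position $\delta$ | Order of $R/R(\lambda_{\max})$ |
|---|---|---|---|
| Left | $\theta/(2-\theta)$ | $-2\ln\beta+O(1)$ | $\epsilon^{4\theta}$ |
| Right | $(1-\theta)/(1+\theta)$ | $\ln\beta+O(1)$ | $\epsilon^{2(1-\theta)}$ |

Outside the dips the jumps become so rare that the response inside the dominant well takes over, and the SNR rises again. The two-state formula misses this regime.

Two examples show that $\theta$ is not tied to the value $1/2$.

*Small $b$.* Let $b\to0$ after $a\to0$, with $L^2>\pi^2hD_0/3$. We have

$$f=\frac{\kappa}{D_0}v+\frac{b}{D_0^2}v^2-\frac{1-h\kappa/3}{D_0^3}v^3+\dots$$

For $\alpha=O(b)$ and $\lambda_*-\lambda=O(b^2)$, Lyapunov–Schmidt reduction on the mode $\alpha\cos(\pi x/L)$ gives

$$W=c_2(\lambda_*-\lambda)\alpha^2-c_3b\alpha^3+c_4\alpha^4+O(b^5),\qquad c_2,c_3,c_4>0.$$

At $\lambda_c$ this is $c_4\alpha^2(\alpha-\alpha_s)^2$ to leading order. Hence $\alpha_u/\alpha_s\to1/2$ and $d_s/d_0\to1$. Since $V=\lambda G+O(b^4)$ and $G\propto\alpha^2$ to leading order, $\theta\to1/4$. At resonance the pattern is occupied a quarter of the time, and the two rates differ by a factor of three.

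*A pattern that exists without noise.* Take $D_0=1$, $h=1/2$, $b=2$ and first set $\lambda=0$. The pattern appears at some $L>2.8$ with $W_s>0$. By Eq. (7), $dW_s/dL=-E_s$, and $E_s$ grows with $L$. So $W_s$ vanishes at some length $L_0$.

As $L\uparrow L_0$, the symmetric point $\lambda_c$ tends to $0^+$. Then $V_s=\lambda_cG_s\to0$, while $V_u$ has a positive limit, so $\theta\to\infty$. For these lengths there is no resonance at the symmetric point, and the switching SNR keeps growing up to $\lambda_e>\lambda_c$.

## IV. CONCLUSIONS

We have derived the resonance between noise-sustained patterns from the lattice dynamics. In the continuum limit the noise enters the potential as $-\lambda G$. It creates the pattern and eventually destabilizes the homogeneous state, contrary to the picture in Ref. [8].

The prediction of a maximum at the symmetric point [8] holds in a corrected form. It is true to leading order for the switching signal when the pattern is noise-sustained, and it can fail otherwise. On the scale of the peak width, the maximum lies where the ratio of the rates is $\theta/(1-\theta)$. For the unfiltered field the peak is local and is flanked by two dips.

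The results are asymptotic in the lattice spacing and are restricted to linear response. They use Eq. (5) and the conservative discretization of Sec. II. Where $B_>\ge2B_<$, we have in general only the exponential order of the SNR of the field. Finite signal amplitudes, the range $\lambda>\lambda_*$ and higher dimensions remain open.

## APPENDIX: PROOF OF THEOREM 2

It suffices to consider sequences $\lambda_N\to\lambda\in I$, with the profiles taken at $\lambda_N$. We identify lattice fields with their linear interpolants. Balls $\mathcal B_r$ and distances refer to the supremum norm $|\cdot|_\infty$.

Set $-P=+\infty$ for $|v|\ge v_*$. Near $\pm v_*$, the function $-P$ grows like $\phi^2$, that is, like $(v_*-|v|)^{-2}$. Hence $W$ has compact sublevel sets, and $W<\infty$ implies $|v|_\infty<v_*$.

### 1. Laplace estimates

Let $Z$ be the integral of $e^{-\beta(\partial_xv,\partial_xv)/2}$ over $\mathbb R^N$. After division by $Z$, this weight is the law of $\epsilon$ times an interpolated Brownian bridge.

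Let $\hat W=W+U$, where $U\ge0$ is continuous and $U_N\to U$ uniformly for $|v|_\infty\le v_*$. For every closed set $\mathcal C$,

$$\limsup\,\epsilon^2\ln\Big(Z^{-1}\int_{\mathcal C}e^{-\beta\hat W_N}dv\Big)\le-\inf_{\mathcal C}\hat W.\tag{A1}$$

Indeed, the interpolation error exceeds $r$ with probability at most $2(N+1)e^{-2\beta r^2/a}$, which is superexponentially small. So Schilder's large deviation principle applies to the interpolated bridge. The local term is bounded below, and it is lower semicontinuous along uniformly convergent sequences by Fatou's lemma. Varadhan's upper bound [16] then gives Eq. (A1). Factors polynomial in $\beta$ and in $a\sum\phi_i^2$ do not change it, because $-P\ge c\phi^2-C$.

Next let $\bar v$ be a nondegenerate minimum of $\hat W$, with Hessian $\hat H$ and determinant ratio $\hat d$. Suppose that near $\bar v$, $U$ is a quadratic polynomial in finitely many scalar products with smooth functions. Then, for small $r$,

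$$Z^{-1}\int_{\mathcal B_r(\bar v)}e^{-\beta\hat W_N}dv\sim\hat d^{-1/2}e^{-\beta\hat W(\bar v)} .\tag{A2}$$

Under this weight $w=(v-\bar v)/\epsilon$ converges to the Gaussian field with covariance $\hat H^{-1}$, with all moments of $|w|_\infty$.

To prove this, note that at the sampled smooth profile the lattice energy and gradient differ from $\hat W(\bar v)$ and $0$ by $O(a^2)$, and that $\beta a^2\to0$. The left side of Eq. (A2) is thus $e^{-\beta\hat W(\bar v)+o(1)}$ times the bridge average, over $\epsilon|w|_\infty<r$, of

$$\exp\Big[-\tfrac12\big(w,(\hat H_N+\Delta_a)w\big)+O\big(a^{3/2}|w|_\infty+\epsilon|w|_\infty(w,w)\big)\Big].$$

This converges almost surely to $\exp[-\frac12(w,(\hat H+\partial_x^2)w)]$, whose mean is $\hat d^{-1/2}$. For small $r$ it is bounded in $L^p$ for some $p>1$. The reason is that the last error term is at most $Cr(w,w)$, that $\hat H_N\ge c(-\Delta_a)$, and that ${\rm tr}(-\Delta_a)^{-1}$ is bounded. Uniform integrability gives both claims.

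### 2. There are at most two slow modes

We adapt the decomposition into log-concave measures of Ref. [17] and the Lyapunov argument of Ref. [18]. We also use the Brascamp–Lieb inequality [19]: for a density $\propto e^{-U}$ on a convex set, with $\nabla^2U>0$,

$${\rm Var}\,q\le\big\langle\nabla q\cdot(\nabla^2U)^{-1}\nabla q\big\rangle .$$

Since $-f'$ grows like $\phi^4$, there is $M$ such that $-f'\ge1/D-M$. Let $\Lambda$ project on the first $n$ sine modes, where $4n^2/L^2\ge M$. Then $-\Delta_a+M\Lambda\ge M$.

Introduce $z\in\mathbb R^n$ and give $(v,z)$ the weight $e^{-\beta\hat W_{z,N}}$, where

$$\hat W_z=W+\tfrac M2|\Lambda v-z|^2 .$$

The marginal of $v$ is $\rho$. Write the marginal of $z$ as $\bar\rho\propto e^{-\beta\mathcal F_N}$.

At fixed $z$, the Hessian in $v$ is at least $1/D$. The Brascamp–Lieb inequality gives ${\rm Var}_zq\le\mathcal E_z(q)$, where the subscript denotes conditioning on $z$. It also gives ${\rm Cov}_z(\Lambda v)\le\epsilon^2D_0$. The conditional mean $\bar q(z)=\langle q\rangle_z$ has gradient $\beta M\,{\rm Cov}_z(q,\Lambda v)$. Therefore

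$$\|q\|^2\le\mathcal E(q)+\int\bar q^2d\bar\rho,\qquad\epsilon^2\int|\nabla\bar q|^2d\bar\rho\le M^2D_0\,\mathcal E(q).\tag{A3}$$

Differentiating the marginal gives

$$\nabla\mathcal F_N=M(z-\langle\Lambda v\rangle_z),\qquad\nabla^2\mathcal F_N=M-\beta M^2{\rm Cov}_z(\Lambda v)\le M .$$

By Eqs. (A1) and (A2), these converge locally uniformly to the derivatives of $\mathcal F(z)=\min_v\hat W_z$.

The critical points of $\mathcal F$ are exactly $z_j=\Lambda v_j$. Its Hessian form at $z_j$, in the direction $z'$, is $\min_w[(w,H_jw)+M|\Lambda w-z'|^2]$. This is positive definite at $z_0$ and $z_s$, and has a negative direction at $z_u$. Also $|\nabla\mathcal F_N|\ge1$ for large $|z|$, because $v$ is bounded.

Choose a positive definite matrix $\mathsf M$ with ${\rm tr}[\mathsf M\nabla^2\mathcal F(z_u)]<0$. Expand the $\mathsf M$-norm of $\nabla\bar q-\frac\beta2\bar q\nabla\mathcal F_N$ and integrate by parts. This yields

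$$\epsilon^2\int\nabla\bar q\cdot\mathsf M\nabla\bar q\,d\bar\rho\ge\int\Big[\frac\beta4\nabla\mathcal F_N\cdot\mathsf M\nabla\mathcal F_N-\frac12{\rm tr}(\mathsf M\nabla^2\mathcal F_N)\Big]\bar q^2\,d\bar\rho .$$

For large $N$, the bracket is at least $c$ outside two small fixed balls around $z_0$ and $z_s$, and at least $-C$ inside them. On these balls $\nabla^2\mathcal F_N\ge c$.

Suppose $\bar q$ has zero mean on each ball. The Brascamp–Lieb inequality then bounds the integral of $\bar q^2$ over the balls, and we obtain $\int\bar q^2d\bar\rho\le C\epsilon^2\int|\nabla\bar q|^2d\bar\rho$. By Eq. (A3), $\|q\|^2\le C\mathcal E(q)$ on a subspace of codimension two. The min–max principle leaves at most two eigenvalues of $A$ below some $c>0$, and no other spectrum there.

### 3. The dividing surface

The geometry of this step and the trial function of the next are the standard ones for Kramers laws [9,10].

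Put $\ell=\psi/D(\phi_u)$, normalized so that $(\psi,\ell)=1$. Write $v=v_u+\tau\psi+w$ with $(w,\ell)=0$. The operator $H_u$ is positive definite on such $w$. In $\mathcal B_{2r}(v_u)$,

$$W-W_u=\tfrac12\big[-\nu\tau^2+(w,H_uw)\big]+O(r)\big[\tau^2+(w,w)\big].\tag{A4}$$

Consider the compact set $\mathcal K=\{W\le W_u\}$ and the flow $\partial_tv=\partial_x^2v+f(v)$. This flow lowers $W$, preserves order, and converges to a stationary profile. Nondegenerate minima have open basins [20]. Hence $\mathcal K\setminus\{v_u\}$ splits into two relatively open parts, $\mathcal K_0$ and $\mathcal K_s$, attracted to $v_0$ and $v_s$.

Take a point of $\mathcal K\setminus\{v_u\}$ in $\mathcal B_{2r}$, with $r$ small. It has $\tau\ne0$ by Eq. (A4). By convexity in $w$, the segment joining it to $v_u+\tau\psi$ stays in $\mathcal K\setminus\{v_u\}$. By comparison with $v_u$, the point lies in $\mathcal K_s$ if $\tau>0$ and in $\mathcal K_0$ if $\tau<0$.

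Now define

$$\sigma=\tau+M'\big[{\rm dist}(v,\mathcal K_0\cup\mathcal B_r)-{\rm dist}(v,\mathcal K_s\cup\mathcal B_r)\big].$$

The bracket vanishes on $\mathcal B_r$. It is nonnegative on $\mathcal K_s$ and nonpositive on $\mathcal K_0$. On $\mathcal K\setminus\mathcal B_{2r}$ it is bounded away from zero, by compactness.

For large $M'$, it follows that $\sigma>0$ on $\mathcal K_s$ and $\sigma<0$ on $\mathcal K_0$. Together with Eq. (A4), it also follows that $v_u$ is the unique minimum of $W+\nu\sigma^2$. The Hessian at this minimum is $H_u+2\nu\,\ell\otimes\ell$, which is positive definite. Its determinant ratio is

$$d_u\big[1+2\nu(\ell,H_u^{-1}\ell)\big]=|d_u| .$$

On the lattice we compute $\tau=(v-v_u,\ell)$ with the lattice sum and the profiles at $\lambda_N$. We keep the bracket that belongs to the limiting value of $\lambda$.

Set $\Omega=\{\sigma>0\}$. For small $c$, the unique minimum of $W$ on $\{\sigma\ge-c\}$ is $v_s$, and on $\{\sigma\le c\}$ it is $v_0$. Equations (A1) and (A2) now prove Theorem 2(i). They also show that configurations away from these minima contribute exponentially little to the conditional moments of $X$ and $Y$.

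### 4. The slow eigenvalue

Let

$$\Psi=\sqrt{\frac{\beta\nu}{2\pi}}\int_{-\infty}^\sigma e^{-\beta\nu s^2/2}ds,\qquad J=\epsilon^2\langle\Psi'^2\rangle=\frac{\nu}{2\pi}\big\langle e^{-\beta\nu\sigma^2}\big\rangle,$$

where $\Psi'=d\Psi/d\sigma$. Applying Eqs. (A1) and (A2) with $U=\nu\sigma^2$ gives

$$J\sim p_0\mu_0=p_0p_s(\mu_0+\mu_s).$$

The weight $\Psi'^2\rho$ concentrates at $v_u$, where $(\nabla\sigma,D\nabla\sigma)\to1$. Elsewhere this quantity is $O(1/a)$, which is harmless by Eq. (A1). Thus $\mathcal E(\Psi)\sim J$.

Moreover $|\Psi-1_\Omega|\le e^{-\beta\nu\sigma^2/2}$. So $\|\Psi-1_\Omega\|^2=O(J)$ and ${\rm Var}\,\Psi\sim p_0p_s$. By part 2, $A$ therefore has exactly one small nonzero eigenvalue $\gamma$, and

$$\gamma\le(\mu_0+\mu_s)[1+o(1)],\qquad\|\Psi-\Pi\Psi\|^2\le\mathcal E(\Psi)/c=O(J).\tag{A5}$$

For the lower bound we use a trial current, as in Thomson's principle. This avoids applying the field-dependent generator to $\Psi$. Let $\Xi$ be a Lipschitz cutoff supported in $\mathcal B_r(v_u)$ and equal to one on $\mathcal B_{r/2}$, and put $\mathbf j=\Psi'\,\Xi\,\psi$. Then

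$$\epsilon^2\langle(\nabla\Psi,\mathbf j)\rangle\sim J,\qquad\epsilon^2\langle(\mathbf j,D^{-1}\mathbf j)\rangle\sim J .$$

Integration by parts gives $\epsilon^2\langle(\nabla q,\mathbf j)\rangle=\langle q\,\mathsf r\rangle$, where

$$\mathsf r=\Psi'\Big\{\big[\nu\tau(\ell,\psi)+(\nabla W_N,\psi)\big]\Xi-\epsilon^2(\nabla\Xi,\psi)\Big\}.$$

Because $H_u\psi=-\nu\ell$, the linear terms in the square bracket cancel, leaving $O(a^2+|v-v_u|_\infty^2)$. Equation (A2) then gives $\|\mathsf r\|^2=O(\epsilon^2J)$.

Combining this with Eq. (A5),

$$\epsilon^2\langle(\nabla\Pi\Psi,\mathbf j)\rangle=\epsilon^2\langle(\nabla\Psi,\mathbf j)\rangle-\langle(\Psi-\Pi\Psi)\,\mathsf r\rangle\sim J .$$

The Cauchy–Schwarz inequality now yields $\mathcal E(\Pi\Psi)\ge J[1-o(1)]$. But $\mathcal E(\Pi\Psi)=\gamma\,{\rm Var}(\Pi\Psi)\sim\gamma p_0p_s$. Hence $\gamma\sim\mu_0+\mu_s$, which proves (ii).

Finally, $1_\Omega-\langle1_\Omega\rangle$ has norm $\sim\sqrt{p_0p_s}$ and lies within $O(\sqrt J)$ of a multiple of $\zeta$. Normalizing gives (iii). ∎
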